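\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finite energy solutions above the Glassey exponent]
{Global existence of finite energy solutions above the Glassey exponent in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Glassey conjecture in the class of finite energy solutions, in every dimension $n\ge2$ and without symmetry. For every $p>1+2/(n-1)$, small smooth compactly supported data for $\Box u=|\pa_tu|^p$ have global solutions that are continuous in the energy space and scatter. These solutions are not unique. They are obtained by solving a regularized equation and removing the error by convex integration, with waves that refocus periodically.
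\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the small data Cauchy problem
\begin{align}
\label{eq}
&\Box u:=\pa_t^2u-\Delta u=F(\pa u),\qquad (t,x)\in(0,\infty)\times\R^n,\\
\label{data}
&u(0,x)=f(x),\qquad \pa_tu(0,x)=g(x),
\end{align}
where $n\ge2$, $\pa=(\pa_t,\nabla)$, and
$$F(\pa u)=a|\pa_tu|^p+b|\nabla u|^p,\qquad a,b\ge0,\quad a+b>0 .$$
The power $p>1$ is an arbitrary real number. Glassey \cite{Gl} conjectured that the critical power for the existence of global small solutions is
$$p_c=1+\frac2{n-1}.$$

We first recall what is known. For $\Box u=|\pa_tu|^p$ with $p\le p_c$, small solutions can blow up in every dimension (Zhou \cite{Zh}). Global existence for $p>p_c$ was proved for $n=2,3$ by Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz}, after the radial three-dimensional result of Sideris \cite{Si}. For $n\ge4$, Hidano--Wang--Yokoyama \cite{HWY} treated radial data when $p_c<p<1+2/(n-2)$. If $p>p_c$ is an even integer, then $F$ is smooth and Klainerman's method \cite{Kl} applies. For even $p$ and $n=4$, Liu--Wang \cite{LW} obtained global solutions from small radial data in $H^3\times H^2$, allowing also a quasilinear term $h(u)\Delta u$. Wang \cite{Wa} reached almost critical regularity for radial quadratic problems. For general data and $n\ge4$ the conjecture has remained open; see the recent account in Dai--Wang \cite{DW}.

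The difficulty is the limited smoothness of $F$. When $p$ is not even, the map $v\mapsto|v|^p$ acts on $H^\sigma\cap L^\infty$ only for $\sigma<p+1/2$ (see Kateb \cite{Ka} and Pineau--Taylor \cite{PT}). This confines an iteration for \eqref{eq} to $H^s$ with $s<p+3/2$. Waves concentrated along light rays, on the other hand, call for $s\ge(n+5)/4$ (see \cite{FW} for integer powers). For $p$ near $p_c$ and $n$ large, no $s$ meets both requirements.

We work in the energy space instead. Let the data be supported in $\{|x|\le1\}$. An \emph{energy solution} on $[0,T)$ is a function
$$u\in C([0,T);H^1)\cap C^1([0,T);L^2),\qquad \pa u\in C([0,T);L^p),$$
supported in $\{|x|\le t+1\}$, which satisfies \eqref{data} and solves \eqref{eq} in the sense of distributions. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and $p>p_c$. There exist an integer $N$ and constants $\ep_0,\beta,C>0$ with the following property. If $f,g$ are supported in $\{|x|\le1\}$ and
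\begin{equation}\label{small}
\|f\|_{H^{N+1}}+\|g\|_{H^N}\le\ep,\qquad 0<\ep\le\ep_0,
\end{equation}
then \eqref{eq}--\eqref{data} has an energy solution $u$ on $[0,\infty)$. If $u_0$ is the free wave with the same data, then
\begin{equation}\label{close}
\sup_{t\ge0}\|\pa(u-u_0)(t)\|_{L^2}\le C\ep^{1+\beta},
\end{equation}
and there is a free wave $u_+$ such that $\|\pa(u-u_+)(t)\|_{L^2}\to0$ as $t\to\infty$. Moreover, there are infinitely many such solutions.
\end{theorem}

For $a>0$ the condition $p>p_c$ is necessary in the same class of solutions. The method also gives the sharp lifespan at $p_c$ and in a range below it. Put
$$\mathcal I(\ep,T)=\ep^{p-1}\int_0^T(1+t)^{-(n-1)(p-1)/2}\,dt .$$

\begin{theorem}\label{life}
Let $n\ge2$ and $1<p\le p_c$.
\begin{enumerate}
\item If $p>1+2/(n+1)$, there exist $N$, $\ep_0$ and $c>0$ such that data supported in $\{|x|\le1\}$ and satisfying \eqref{small} have infinitely many energy solutions on $[0,T)$ whenever $\mathcal I(\ep,T)\le c$.
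\item Let $a>0$, and let $g_0\ge0$ be a nonzero smooth function supported in $\{|x|\le1\}$. There is a constant $C$ such that the data $(0,\ep g_0)$ have no energy solution on $[0,T)$ if $\mathcal I(\ep,T)>C$.
\end{enumerate}
\end{theorem}

Part (2) is essentially Zhou's theorem \cite{Zh}. We include a short proof valid for energy solutions.

\begin{remark}
Theorem \ref{main} is an existence theorem, and it does not assert well-posedness. By the energy inequality, at most one energy solution satisfies $\int_0^T\|\pa u\|_{L^\infty}^{p-1}dt<\infty$ for all $T$. We make no claim that such a solution exists.
\end{remark}

\begin{remark}
The nonuniqueness includes zero data, and it includes the cases where a global classical solution is known, such as $n=3$, $p>2$, or $n=4$ with $p$ even. Thus uniqueness statements such as the one in \cite{LW} (with $h=0$) do not extend to the energy class.
\end{remark}

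Both existence results follow from a general principle. Set
$$q=\max(2,p),\qquad \nu=q/p\in[1,2).$$
Let $\CO\subset(0,\infty)\times\R^n$ be open. We call $u\in C^1(\CO)$ a \emph{strict supersolution} if $\Box u$ is continuous and
$$R[u]:=\Box u-F(\pa u)>0\quad\text{in }\CO .$$
We measure its error by $e[u]=R[u]\,(\Box u)^{\nu-1}$. Note that $R[u]^\nu\le e[u]$. Given a positive continuous weight $W$ on $\CO$, we write
$$\CE[u]=\sup_t\int We[u]\,dx,\qquad \|w\|_W=\sup_t\Big(\int W|\pa w|^q\,dx\Big)^{1/q},$$
where the integrals are over the time slices of $\CO$.

\begin{theorem}\label{hp}
Let $n\ge2$ and $p>1+2/(n+1)$. Let $\bar u$ be a strict supersolution in $\CO$ such that
\begin{equation}\label{tight}
\inf_{K\subset\CO\ \mathrm{compact}}\ \sup_t\int 1_{\CO\setminus K}\,We[\bar u]\,dx=0 .
\end{equation}
For every $\kappa>0$ there are $w_k\in C_0^\infty(\CO)$, converging uniformly and in $\|\cdot\|_W$ to a function $w$, such that each $\bar u+w_k$ is a strict supersolution and
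$$\CE[\bar u+w_k]\to0,\qquad |w|\le\kappa,\qquad \|w\|_W^q\le C\,\CE[\bar u].$$
The constant $C$ depends only on $n,p,a,b$. In particular, $\bar u+w$ solves \eqref{eq} in $\CO$.
\end{theorem}

We now describe the strategy of the proof. We first replace $F$ by a slightly larger smooth function. The vector field method solves the new equation globally, and its solution is a strict supersolution. We then remove the positive error in infinitely many steps. Since $F$ is convex, adding a wave of high frequency raises the mean value of $F(\pa u)$, and this absorbs part of the error.

The wave has to be switched on and off, which requires a source term that changes sign. When $p<2$, this source must be small in $L^{2/p}$, while the wave must remain spread out so that its energy stays under control. We use a wave whose envelope solves the periodic Schr\"odinger equation. Such a wave is spread out in most places, but it refocuses on a lattice at regular intervals (the Talbot effect). Switching at the foci is cheap when $p>1+2/(n+1)$. Finally, we dominate the terms of the wrong sign by a function that does not oscillate in time. The oscillation of such a function is removed by a small elliptic corrector.

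The passage from an inequality to an equation is convex integration in the form introduced for the Euler equations by De Lellis--Sz\'ekelyhidi \cite{DS1,DS2}. For $p\ge2$ we use concentrated building blocks, an idea from Buckmaster--Vicol \cite{BV} and Modena--Sz\'ekelyhidi \cite{MS}. The exponential sums used for $p<2$ are the usual test functions for periodic Strichartz estimates (Bourgain \cite{Bo}), and their $L^4$ bound is Zygmund's \cite{Zy}. Nonuniqueness of very rough generalized solutions of a dispersive equation was shown by Christ \cite{Ch}. We know of no earlier construction of this kind for \eqref{eq}.

\subsubsection*{Notations}
We write $d=n-1$, $x=(x_1,y)$ with $y\in\R^d$, and $\xi_*=(-1,1,0,\dots,0)\in\R^{1+n}$. With $\tau=1+t$, let $\CK_T=\{0<t<T,\ |x|<\tau\}$. On this cone we set
$$\rho=\tau-\frac{|x|^2}\tau\approx\tau-|x|,\qquad \omega=\tau^{-d/2}(1+\rho)^{-1/2},\qquad \zeta=\frac\rho{1+\rho}.$$
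We put $E(R,F)=R(R+F)^{\nu-1}$, so that $e[u]=E(R[u],F(\pa u))$. For $R,F\ge0$,
\begin{equation}\label{lip}
|\pa_RE|+|\pa_FE|\les(R+F)^{\nu-1}.
\end{equation}
The symbol $\av{\cdot}$ denotes the mean value over the periodic variables $\theta\in\R$, $X\in\R$ and $Y\in\R^d$. The notation $A\les B$ means $A\le CB$, and $A\approx B$ means $A\les B\les A$.

\section{Preliminaries}

Let $\Gamma$ denote the vector fields
$$\pa_t,\quad\pa_i,\quad x_i\pa_j-x_j\pa_i,\quad\tau\pa_i+x_i\pa_t,\quad\tau\pa_t+x\cdot\nabla .$$
The following estimates are standard; see \cite{Kl} and \cite[Chapter II]{So}.

\begin{lemma}[Klainerman--Sobolev and energy estimates]\label{KS}
For $u$ supported in $\overline{\CK_T}$ and $0\le t_0\le t<T$,
\begin{gather*}
|u(t,x)|\les\omega\sum_{|\alpha|\le n}\|\Gamma^\alpha u(t)\|_{L^2},\\
\sum_{|\alpha|\le N}\|\Gamma^\alpha\pa u(t)\|_{L^2}\les\sum_{|\alpha|\le N}\Big(\|\Gamma^\alpha\pa u(t_0)\|_{L^2}+\int_{t_0}^t\|\Gamma^\alpha\Box u(t')\|_{L^2}\,dt'\Big).
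\end{gather*}
For $t\le1$ both estimates also hold with $\Gamma$ restricted to $\pa_1,\dots,\pa_n$.
\end{lemma}

Next we construct the envelopes of our waves.

\begin{lemma}[Periodic profiles]\label{prof}
Let $p>1+2/(n+1)$. There are smooth complex-valued functions $\psi_j(X,Y)$, periodic in each component of $Y$, $2\pi$-periodic in $X$ and vanishing for $X$ near $2\pi\Z$, such that $\sigma_j=\pa_X\psi_j-i\Delta_Y\psi_j$ satisfies
\begin{equation}\label{prof1}
\av{|\psi_j|^q}=1,\qquad \lim_{j\to\infty}\av{|\sigma_j|^\nu}=0 .
\end{equation}
If $p\ge2$, then $\av{1_{\psi_j\ne0}}\to0$. If $p<2$, then
\begin{equation}\label{ui}
\lim_{\Phi_0\to\infty}\ \sup_j\ \av{|\psi_j|^2\,1_{|\psi_j|>\Phi_0}}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\ge2$. Fix a nonzero function in $C_0^\infty((0,2\pi)\times(-\pi,\pi)^d)$. Extend it with period $2\pi$ in $X$ and $2\pi j$ in $Y$, and normalize it in $L^p$. The normalizing factor is $\approx j^{d/p}$, so $\av{|\sigma_j|}\les j^{d/p-d}\to0$. The support has density $O(j^{-d})$.

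Let $p<2$. Fix $\phi\in C_0^\infty(\R)$ with $\phi(0)=1$, and put
$$S_j(X,s)=j^{-1/2}\sum_{k\in\Z}\phi(k/j)\,e^{i(ks-k^2X)},\qquad \psi_j=c_j\,\chi_j(X)\prod_{l=1}^dS_j(X,Y_l).$$
Here $\chi_j$ is a $2\pi$-periodic cutoff which vanishes near $2\pi\Z$, equals $1$ at distance at least $j^{-2}$ from $2\pi\Z$, and satisfies $|\chi_j'|\les j^2$. The integral $\int_0^{2\pi}|S_j|^2ds\approx1$ does not depend on $X$, so the normalizing constant satisfies $c_j\approx1$.

The product of the $S_j$ solves the Schr\"odinger equation. Hence
$$\sigma_j=c_j\,\chi_j'(X)\prod_lS_j(X,Y_l).$$
For $|X|\le j^{-2}$, the coefficient $\phi(k/j)e^{-ik^2X}$ is a function of $k/j$ that is bounded in $C^2$. Two summations by parts give $|S_j|\les j^{1/2}(1+j|s|)^{-2}$ for $|s|\le\pi$. Therefore
$$\av{|\sigma_j|^\nu}\les j^{\nu(2+d/2)-(d+2)} .$$
Since $\nu=2/p$, the exponent is negative exactly when $p>(d+4)/(d+2)=1+2/(n+1)$.

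Finally, let $m_j(X)=\int_0^{2\pi}|S_j|^4ds$. The equations $k_1+k_2=k_3+k_4$ and $k_1^2+k_2^2=k_3^2+k_4^2$ force $\{k_1,k_2\}=\{k_3,k_4\}$, so $\int_0^{2\pi}m_j\,dX\les1$. Thus the set $\{m_j>L\}$ has measure $O(1/L)$, and it contributes $O(1/L)$ to $\av{|\psi_j|^2}$. For the other values of $X$ we have $\int|\psi_j|^4dY\les L^d$. Hence
$$\av{|\psi_j|^21_{|\psi_j|>\Phi_0}}\les L^{-1}+L^d\Phi_0^{-2}$$
for every $L\ge1$, which gives \eqref{ui}.
\end{proof}

The last lemma describes the effect of one such wave on a constant background. Fix $\xi\in\R^{1+n}$, $R>0$, $A\ge0$ and $\psi=\psi_j$. Put
$$\gamma=\xi_*\cdot\nabla F(\xi),\qquad G(s)=F(\xi+s\xi_*)-F(\xi)-\gamma s,$$
and define the following functions of $(\theta,X,Y)$:
\begin{equation}\label{model}
\begin{aligned}
z&=A\Re(e^{i\theta}\psi),&\qquad \bar G&=\max_\pm G(\pm A|\psi|),\\
F^\sharp&=F(\xi+z\xi_*),&\qquad R^\sharp&=R-\av{\bar G}+\bar G-G(z).
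\end{aligned}
\end{equation}
By convexity, $0\le G(z)\le\bar G$. Note that $\bar G$ does not depend on $\theta$.

\begin{lemma}[Averaged gain]\label{cell}
Let $p>1+2/(n+1)$. There are constants $c_0\in(0,1)$ and $C_0$, and a continuous function $A=A(\xi,R,\chi)\ge0$ on $\R^{1+n}\times(0,\infty)\times[0,1]$ vanishing for $\chi=0$, such that
\begin{gather}
\label{cell1}
A^q\le C_0E(R,F(\xi)),\qquad \av{\bar G}\le R/2+o(1),\\
\label{cell2}
\av{E(R^\sharp,F^\sharp)}\le(1-c_0\chi)E(R,F(\xi))+o(1).
\end{gather}
Here $o(1)\to0$ as $j\to\infty$, uniformly on compact sets.
\end{lemma}

\begin{proof}
Write $\Phi=|\psi|$. Suppose first that $p\ge2$, so that $E(R,F)=R$. Define $A$ by $(a+b)A^p=\chi R/2$. For $\xi$ in a compact set,
$$\big|G(s)-(a+b)|s|^p\big|\les1_{s\ne0}\,(1+|s|^{p-1}).$$
By H\"older's inequality and Lemma \ref{prof}, $\av{1_{\psi\ne0}(1+\Phi^{p-1})}\to0$. Consequently
$$\av{\bar G}=\chi R/2+o(1),\qquad \av{G(z)}=\av{|\cos\theta|^p}\,\chi R/2+o(1).$$
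Since $\av{R^\sharp}=R-\av{G(z)}$, the lemma follows in this case.

Suppose now that $p<2$. For a vector $V$ and a unit vector $V_*$, Taylor's formula gives
$$|V+sV_*|^p-|V|^p-ps|V|^{p-2}V\cdot V_*\approx s^2(|V|+|s|)^{p-2}.$$
Write $\xi=(\xi_0,\xi')$, and let $M$ be the smallest of those numbers among $|\xi_0|$, $|\xi'|$ that occur in $F$ with a nonzero coefficient. Then
\begin{equation}\label{Gsize}
G(s)\approx s^2(M+|s|)^{p-2}.
\end{equation}
Let $\delta_0>0$ be a small constant, put $h=\delta_0\chi R$, and define $A$ by
$$A^2(M+A)^{p-2}=h .$$
The left side is strictly increasing in $A$, so $A$ is a continuous function of $(\xi,R,\chi)$.

Put $P=R+F(\xi)$. Either $A\le M\les P^{1/p}$, or $A^p\les h\le P$. Since $(2-p)/p=\nu-1$, we obtain in both cases
\begin{equation}\label{Asize}
A^2\les hP^{\nu-1}\le\delta_0P^{2/p}.
\end{equation}
This gives the first part of \eqref{cell1}. By \eqref{Gsize},
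\begin{equation}\label{Gbar}
\bar G\les\min\big(h(1+\Phi^2),\ A^p\Phi^p\big).
\end{equation}
Hence $\av{\bar G}\les h$, and $\av{\bar G}\le R/2$ if $\delta_0$ is small. By \eqref{ui} there is a fixed $\Phi_1$ such that $\av{\Phi^21_{\Phi\le\Phi_1}}\ge1/2$ for all $j$. Where $\Phi\le\Phi_1$ we have $G(z)\gtrsim z^2(M+A)^{p-2}$. Therefore
\begin{equation}\label{gain}
\av{G(z)}\ge c_1h,
\end{equation}
with $c_1>0$ independent of $j$ and $\delta_0$.

Now consider
$$P^\sharp:=R^\sharp+F^\sharp=P+\gamma z+\bar G-\av{\bar G}.$$
It is positive and has mean $P$. Since $0<\nu-1<1$, Jensen's inequality gives
\begin{equation}\label{J1}
\big\langle(R-\av{\bar G})(P^\sharp)^{\nu-1}\big\rangle\le(R-\av{\bar G})P^{\nu-1}.
\end{equation}
To estimate the remaining part $(\bar G-G(z))(P^\sharp)^{\nu-1}$, let $1\le\Phi_0\le\delta_0^{-1/2}$ and note that $|\gamma|\les P^{1-1/p}$. Where $\Phi\le\Phi_0$, \eqref{Asize} and \eqref{Gbar} give
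$$P^\sharp\le(1+C\delta_0^{1/2}\Phi_0)P .$$
Where $\Phi>\Phi_0$, we use $P^\sharp\les P+A^p\Phi^p$ and both bounds in \eqref{Gbar} to get
$$\bar G\,(P^\sharp)^{\nu-1}\les h\Phi^2P^{\nu-1}+A^2\Phi^2\les hP^{\nu-1}\Phi^2 .$$
Combining these bounds with \eqref{J1}, we find
$$\av{E(R^\sharp,F^\sharp)}\le P^{\nu-1}\Big(R-\av{G(z)}+Ch\,\delta_0^{1/2}\Phi_0+Ch\,\av{\Phi^21_{\Phi>\Phi_0}}\Big).$$
Choose $\Phi_0$ large, using \eqref{ui}, and then $\delta_0$ small, so that the last two terms add up to at most $c_1h/2$. Then \eqref{gain} yields \eqref{cell2} with $c_0=c_1\delta_0/2$.
\end{proof}

\section{Global Existence}

We first construct a strict supersolution with the given data. We then prove Theorem \ref{hp} and apply it to this supersolution.

\subsection{Approximate solutions}
Fix an integer $m\ge n$ with $(p-1)m\ge n+1$, and let $N=m+n$. For $0<\delta<1/N$, let $\vartheta(t)\le1$ be one of the two functions
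$$(\ep t/\tau^2)^\delta,\qquad (t/\tau)^\delta .$$
In $\CK_T$ we define $\eta=\ep\,\vartheta\,\omega\,\zeta^m$ and
$$F_\eta(\pa u)=a\big(|\pa_tu|^2+\eta^2\big)^{p/2}+b\big(|\nabla u|^2+\eta^2\big)^{p/2}.$$
Outside $\CK_T$ we set $F_\eta=0$.

\begin{lemma}\label{approx}
Let $p>1$. There is $c>0$ with the following property. Suppose that $f,g$ are supported in $\{|x|\le1\}$ and satisfy \eqref{small}, and that $0<T\le\infty$ satisfies
\begin{equation}\label{cond}
\ep^{p-1}\int_0^T\vartheta^{-N}\tau^{-d(p-1)/2}\,dt\le c .
\end{equation}
Then $\Box\bar u=F_\eta(\pa\bar u)$ has a solution on $[0,T)$ with data $(f,g)$, supported in $\overline{\CK_T}$, with $\pa\bar u\in C([0,T);H^{N-1})$. It is a strict supersolution in $\CK_T$, and
\begin{equation}\label{ubar}
\Box\bar u\les(\ep\omega)^p,\qquad e[\bar u]\les\vartheta\,(\ep\omega)^q .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\Gamma$ stands for $\pa_1,\dots,\pa_n$ when $t<1$, and for the full family when $t\ge1$. Consider the functions $u$ supported in $\overline{\CK_T}$ such that
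\begin{equation}\label{ball}
\sup_{0\le t<T}\ \sum_{|\alpha|\le N}\|\Gamma^\alpha\pa u(t)\|_{L^2}\le L\ep .
\end{equation}
Implicit constants may depend on $L$ until $L$ is fixed below.

By Lemma \ref{KS}, $|\Gamma^\alpha\pa u|\les\ep\omega$ for $|\alpha|\le m$. These functions vanish outside the cone. Taylor's formula along radial lines, starting from the boundary, therefore improves the bound to
\begin{equation}\label{ptw}
|\Gamma^\alpha\pa u|\les\ep\,\omega\,\zeta^{m-|\alpha|},\qquad|\alpha|\le m .
\end{equation}
In the cone we have $|\Gamma^\alpha\rho|\les1+\rho$, $|\Gamma^\alpha\tau|\les\tau$ and $|\Gamma^\alpha\vartheta|\les\vartheta$. Hence $\Gamma^\alpha\eta$ obeys the bound in \eqref{ptw} for all $|\alpha|\le N$.

Regard $F_\eta(\pa u)$ as a function of $U=(\pa u,\eta)$. By homogeneity, its derivatives of order $k$ are
$$O\big((|\pa u|+\eta)^{p-k}+\eta^{p-k}\big)=O\big(\vartheta^{-k}(\ep\omega\zeta^m)^{p-k}\big).$$
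For $1\le|\alpha|\le N$, each term of $\Gamma^\alpha F_\eta$ is such a derivative multiplied by $\Gamma^{\alpha_1}U\cdots\Gamma^{\alpha_k}U$, where $\sum|\alpha_l|=|\alpha|$ and $|\alpha_1|$ is the largest order. The other orders are at most $N/2\le m$, so the term is bounded by a multiple of
$$\vartheta^{-N}(\ep\omega)^{p-1}\,\zeta^{m(p-1)-|\alpha|+|\alpha_1|}\,|\Gamma^{\alpha_1}U| .$$
If the last factor obeys \eqref{ptw}, this is $\les\vartheta^{-N}(\ep\omega)^p\zeta$, because $mp\ge N+1$. Otherwise the last factor is $\Gamma^{\alpha_1}\pa u$ with $|\alpha_1|>m$. Then $|\alpha|-|\alpha_1|<n$, and the term is $\les\vartheta^{-N}(\ep\omega)^{p-1}\zeta\,|\Gamma^{\alpha_1}\pa u|$.

Since $\|\omega^p\|_{L^2}+\|\omega^{p-1}\|_{L^\infty}\les\tau^{-d(p-1)/2}$ on the slices of the cone, we conclude that
\begin{equation}\label{nl}
\sum_{|\alpha|\le N}\|\Gamma^\alpha F_\eta(\pa u)(t)\|_{L^2}\les\ep^p\,\vartheta^{-N}\tau^{-d(p-1)/2}.
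\end{equation}
The spare factor $\zeta$ in these bounds shows that extending $F_\eta$ by zero creates no boundary terms.

Let $\mathcal Tu$ solve $\Box\mathcal Tu=F_\eta(\pa u)$ with data $(f,g)$. It is supported in $\overline{\CK_T}$. We apply the energy estimate first on $[0,1]$ and then on $[1,T)$. At $t=1$, we express higher time derivatives through the equation and use \eqref{nl}. By \eqref{cond}, the left side of \eqref{ball} for $\mathcal Tu$ is at most $C\ep+C(L)c\,\ep$. Thus $\mathcal T$ preserves \eqref{ball} if $L=2C$ and $c$ is small. Moreover,
$$|F_\eta(\pa u)-F_\eta(\pa u')|\les(\ep\omega)^{p-1}|\pa(u-u')|,$$
so $\mathcal T$ is a contraction for the norm $\sup_t\|\pa u\|_{L^2}$. The bound \eqref{ball} passes to the limit by weak compactness, and we obtain a fixed point $\bar u$. Interpolation gives $\pa\bar u\in C([0,T);H^{N-1})$.

Finally, $\Box\bar u=F_\eta\les(\ep\omega)^p$, and in $\CK_T$
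$$0<R[\bar u]=F_\eta-F\les\eta\,(|\pa\bar u|+\eta)^{p-1}\les\vartheta(\ep\omega)^p .$$
This proves \eqref{ubar}.
\end{proof}

\subsection{Reduction of the error}
The next lemma is the inductive step.

\begin{lemma}\label{step}
Let $p>1+2/(n+1)$. Let $u$ be a strict supersolution in $\CO$, let $K\subset\CO$ be compact, and let $\kappa>0$. There is $w\in C_0^\infty(\CO)$ with $|w|\le\kappa$ such that $u+w$ is a strict supersolution and, for every $t$,
\begin{gather}
\label{step1}
\int W\big(e[u+w]-e[u]\big)\,dx\le-c_0\int1_KWe[u]\,dx+\kappa,\\
\label{step2}
\int W|\pa w|^q\,dx\le C_1\int We[u]\,dx+\kappa .
\end{gather}
Here $c_0$ is the constant in Lemma \ref{cell}, and $C_1$ depends only on $n,p,a,b$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(\CO;[0,1])$ equal to $1$ on $K$. Take $\chi_1\in C_0^\infty(\CO;[0,1])$ equal to $1$ on an open neighborhood $\mathcal U$ of $\supp\chi$. We apply Lemma \ref{cell} at each point, with $\xi=\pa u(t,x)$, $R=R[u](t,x)$ and $\chi=\chi(t,x)$. Then $\gamma$ and $A$ are continuous functions of $(t,x)$, with $\supp A\subset\supp\chi$. The quantities in \eqref{model} become functions of $(t,x,\theta,X,Y)$.

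We choose four parameters in the following order: $\mu$ small, $\ell$ small, $j$ large and $\lambda$ large. Constants $C$ and $B$ may depend on $u,W,\chi,\chi_1$, but not on these parameters. Constants $C_\mu$ may also depend on $\mu$. Terms $O(\lambda^{-1/2})$ may depend on everything except $\lambda$.

Write $\psi=\psi_j$, $\sigma=\sigma_j$, and
$$\Lambda=1+|\psi|^p,\qquad D=\mu\Lambda+\ell^{-1}|\sigma| .$$
Once $\mu$ and $\ell$ are chosen, we take $j$ so large that $\av{|\sigma|^\nu}\le(\mu\ell)^\nu$ and the terms $o(1)$ in Lemma \ref{cell} are at most $\mu$ on $\supp\chi_1$. Thus
\begin{equation}\label{Dsmall}
\av{\Lambda^\nu}\le C,\qquad \av{D^\nu}\le C\mu^\nu .
\end{equation}

We record a continuity property. The function $(\xi,s)\mapsto G(s)$ is continuous and homogeneous of degree $p$, and so is $(\xi,s)\mapsto F(\xi+s\xi_*)$. Dividing both arguments by $1+|\psi|$, we see that
\begin{equation}\label{equi}
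\bar G/\Lambda,\quad R^\sharp/\Lambda,\quad F^\sharp/\Lambda\quad\text{are bounded and equicontinuous in }(t,x)
\end{equation}
on compact subsets of $\CO$, uniformly in $(\theta,X,Y)$ and $j$.

Functions of the periodic variables will be evaluated at
$$\theta=\lambda(x_1-t),\qquad X=x_1/\ell,\qquad Y=(2\lambda/\ell)^{1/2}\,y .$$

\emph{Step 1: the wave.} Choose real $A_0,\gamma_0\in C_0^\infty(\mathcal U)$ with $|A_0-A|+|\gamma_0-\gamma A|\le\mu$. Put
$$A_1=-(\pa_t+\pa_1)A_0-\gamma_0/2,\qquad \tilde A=A_0+\ell\,[X]\,A_1,$$
where $[X]\in[0,2\pi)$ is the representative of $X$ modulo $2\pi$. Define
$$w_1=\Re\big((i\lambda)^{-1}e^{i\theta}\tilde A\,\psi\big).$$
This function is in $C_0^\infty(\mathcal U)$, because $\psi$ vanishes near the jumps of $[X]$. We use the identity
$$\Box(e^{i\theta}H)=e^{i\theta}\big(-2i\lambda(\pa_t+\pa_1)H+\Box H\big).$$
It gives
\begin{align*}
\pa w_1&=\tilde A\,\Re(e^{i\theta}\psi)\,\xi_*+O(\lambda^{-1/2}),\\
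\Box w_1&=-2\big((\pa_t+\pa_1)\tilde A\big)\Re(e^{i\theta}\psi)-2\ell^{-1}\tilde A\,\Re(e^{i\theta}\sigma)+O(\lambda^{-1/2}).
\end{align*}
On the support of $\psi$ we have $-2(\pa_t+\pa_1)\tilde A=\gamma_0-2\ell[X](\pa_t+\pa_1)A_1$. So, if $\ell$ is small in terms of $\mu$ and $\lambda$ is large,
\begin{equation}\label{w1}
|\pa w_1-z\xi_*|\le C\mu(1+|\psi|)\,1_{\mathcal U},\qquad |\Box w_1-\gamma z|\le CD\,1_{\mathcal U}.
\end{equation}
Consequently there is a constant $B$ such that, for every vector $v$ with $|v|\le\mu$, we have on $\supp\chi_1$
\begin{equation}\label{errB}
|\Box w_1-\gamma z|+|F(\pa u+\pa w_1+v)-F^\sharp|\le BD\,1_{\mathcal U}+B\mu .
\end{equation}

\emph{Step 2: the corrector.} We construct a smooth function $\Sigma(t,x,X,Y)$, periodic in $(X,Y)$ and supported in $\supp\chi_1$ as a function of $(t,x)$, such that
\begin{equation}\label{Sig}
BD\,1_{\mathcal U}\le\Sigma-\bar G\le(B+4)D,\qquad \av{|\pa_{t,x}^\alpha\Sigma|}\le C_\mu\quad(|\alpha|\le2).
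\end{equation}
First mollify $\bar G$ in $(t,x)$. By \eqref{equi}, the scale can be chosen in terms of $\mu$ alone so that the result is supported in $\mathcal U$ and differs from $\bar G$ by at most $\mu\Lambda$. Next add $(B+2)D\chi_1$. Finally mollify in $(X,Y)$, so finely that the change is at most $\mu\chi_1$. Then \eqref{Sig} follows from \eqref{Dsmall} and $\mu\le D$.

Write $\Sigma-\av\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ is independent of $Y$ and has mean zero in $X$, and $\Sigma_2$ has mean zero in $Y$. Using the periodic inverses on functions of mean zero, put
$$w_2=-\ell^2\,\pa_X^{-2}\Sigma_1-\frac\ell{2\lambda}\,\Delta_Y^{-1}\Sigma_2 .$$
The operators $\pa_X^{-1}$ and $\pa_X^{-2}$ are bounded from $L^1$ to $L^\infty$ on the circle. Hence \eqref{Sig} gives
\begin{equation}\label{w2}
|w_2|+|\pa w_2|+\big|\Box w_2-\Sigma+\av\Sigma\big|\le C_\mu\ell+O(\lambda^{-1/2})\le\mu .
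\end{equation}
Here $C_\mu$ does not depend on $j$, so the choice of $\ell$ can indeed precede that of $j$.

Let $w=w_1+w_2$. It is supported in $\supp\chi_1$, and $|w|\le2\mu$ for large $\lambda$.

\emph{Step 3: the new error.} Since $F^\sharp=F(\pa u)+\gamma z+G(z)$, we have the identity
\begin{align*}
R[u+w]={}&R^\sharp+(\Sigma-\bar G)-\av{\Sigma-\bar G}+\big(\Box w_2-\Sigma+\av\Sigma\big)\\
&+(\Box w_1-\gamma z)-\big(F(\pa u+\pa w)-F^\sharp\big).
\end{align*}
By \eqref{errB}, \eqref{Sig} and \eqref{w2}, the term $\Sigma-\bar G$ dominates the second line up to $B\mu$. Also $\av{\Sigma-\bar G}\le C\mu$. Thus, on $\supp\chi_1$,
\begin{equation}\label{Rnew}
R^\sharp-C\mu\le R[u+w]\le R^\sharp+CD .
\end{equation}
By \eqref{cell1}, $R^\sharp\ge R[u]/2-\mu$. As $R[u]$ has a positive minimum on $\supp\chi_1$, the function $u+w$ is a strict supersolution if $\mu$ is small. Moreover, \eqref{lip}, \eqref{equi}, \eqref{errB} and \eqref{Rnew} give
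\begin{equation}\label{enew}
e[u+w]\le E(R^\sharp,F^\sharp)+CD(\Lambda+D)^{\nu-1}\,1_{\supp\chi_1}.
\end{equation}
By \eqref{Dsmall} and H\"older's inequality, $\av{D(\Lambda+D)^{\nu-1}}\le C\mu$.

\emph{Step 4: averaging.} Let $H(t,x,\theta,X,Y)$ be continuous, periodic in the last three variables, and supported in a fixed compact set in $(t,x)$. Suppose that
$$|H(t,x,\cdot)-H(t,x',\cdot)|\le\mathfrak m(|x-x'|)\,H_0(X,Y),\qquad \av{H_0}\le C,$$
for a modulus of continuity $\mathfrak m$ independent of $j$ and $\ell$. Then
\begin{equation}\label{avg}
\limsup_{\lambda\to\infty}\ \sup_t\Big|\int H\,dx-\int\av H\,dx\Big|\le C\,\mathfrak m(2\pi\ell).
\end{equation}
Indeed, as $\lambda\to\infty$ we may replace $H$ by its mean in $(\theta,Y)$, uniformly in $t$, by the Riemann--Lebesgue lemma. On each slab $2\pi k\ell\le x_1\le2\pi(k+1)\ell$ we then freeze $x_1$ in the argument $x$. This costs at most the right side of \eqref{avg} in total, and the integration in $x_1$ produces the mean in $X$.

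By \eqref{lip} and \eqref{equi}, \eqref{avg} applies to $H=W(E(R^\sharp,F^\sharp)-e[u])$ with $H_0=\Lambda^\nu$. This $H$ vanishes where $A=0$. It also applies to the last term of \eqref{enew}, after replacing the indicator function by a larger continuous cutoff. Taking $\ell$ small and then $\lambda$ large, we obtain from \eqref{enew} and \eqref{cell2}
$$\int W\big(e[u+w]-e[u]\big)\,dx\le-c_0\int\chi We[u]\,dx+C\mu .$$
In the same way, \eqref{w1} and \eqref{w2} give $|\pa w|\le\sqrt2\,A|\psi|+C\mu(1+|\psi|)$ on $\supp\chi_1$. Since $\av{|\psi|^q}=1$, \eqref{avg} and \eqref{cell1} yield
$$\int W|\pa w|^q\,dx\le4^qC_0\int We[u]\,dx+C\mu .$$
Choosing $\mu$ small at the outset, we obtain \eqref{step1}, \eqref{step2} and $|w|\le\kappa$.
\end{proof}

\subsection{Convergence}
We now prove Theorem \ref{hp}. Let $w_0=0$. Suppose that $w_k\in C_0^\infty(\CO)$ has been constructed and that $u_k=\bar u+w_k$ is a strict supersolution.

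Since $w_k$ has compact support, $u_k$ also satisfies \eqref{tight}. In particular $\CE_k:=\CE[u_k]$ is finite. Choose a compact set $K$ such that $\int1_{\CO\setminus K}We[u_k]\,dx\le\CE_k/4$ for all $t$. Apply Lemma \ref{step} to $u_k$ and $K$, with $\kappa$ replaced by $\min(2^{-k-1}\kappa,\,c_0\CE_k/4)$, and add the resulting function to $w_k$. This defines $w_{k+1}$, and
$$\CE_{k+1}\le(1-c_0/2)\,\CE_k,\qquad \|w_{k+1}-w_k\|_W^q\le(C_1+1)\,\CE_k .$$
Also $|w_{k+1}-w_k|\le2^{-k-1}\kappa$.

Thus $\CE_k$ decays geometrically, and $w_k$ converges uniformly and in $\|\cdot\|_W$ to a limit $w$ with the stated bounds. Since $q\ge p$, we have $F(\pa u_k)\to F(\pa\bar u+\pa w)$ in $L^1_{\rm loc}(\CO)$. Since $R[u_k]^\nu\le e[u_k]$, we have $R[u_k]\to0$ in $L^1_{\rm loc}(\CO)$. Passing to the limit in $\Box u_k=F(\pa u_k)+R[u_k]$ proves Theorem \ref{hp}. \qed

\subsection{Global existence}
We can now prove Theorem \ref{main}. Let $p>p_c$, so that $d(p-1)/2>1$. Take $\vartheta=(\ep t/\tau^2)^\delta$, where
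$$0<N\delta<\min\big(1,\ p-1,\ d(p-1)/2-1\big).$$
For $T=\infty$, the left side of \eqref{cond} is $O(\ep^{p-1-N\delta})$. Hence, for small $\ep$, Lemma \ref{approx} provides a strict supersolution $\bar u$ in $\CO=\CK_\infty$. By \eqref{ubar}, $\|\Box\bar u\|_{L^1_tL^2_x}\les\ep^p$. It follows that
\begin{equation}\label{scat}
\sup_t\|\pa(\bar u-u_0)(t)\|_{L^2}\les\ep^p,\qquad \lim_{t\to\infty}\|\pa(\bar u-u_+)(t)\|_{L^2}=0
\end{equation}
for some free wave $u_+$.

We use the weight
$$W=\big(\omega\,\tau^{-\delta/(2q)}\big)^{2-q}\ge1,$$
which equals $1$ when $p\le2$. On the slices of the cone, $\int\omega^2dx\les\log(1+\tau)$. By H\"older's inequality, every $v$ supported in $\overline{\CO}$ therefore satisfies
\begin{equation}\label{hold}
\sup_t\big(\|\pa v(t)\|_{L^2}+\|\pa v(t)\|_{L^q}\big)\les\|v\|_W .
\end{equation}
By \eqref{ubar}, $We[\bar u]\les\ep^q\,\vartheta\,\tau^{\delta/2}\omega^2$, and so
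$$\int We[\bar u]\,dx\les\ep^{q+\delta}\,t^\delta\,\tau^{-3\delta/2}\log(1+\tau).$$
The right side tends to zero as $t\to0$ and as $t\to\infty$. In addition, $We[\bar u]$ is bounded on bounded time intervals, so a thin layer along the boundary of the cone contributes little. Hence \eqref{tight} holds, and $\CE[\bar u]\les\ep^{q+\delta}$.

Let $w_k$ and $w$ be given by Theorem \ref{hp}, extended by zero, and put $u=\bar u+w$. By \eqref{hold}, $\pa w$ is the limit of the functions $\pa w_k$ in $L^2\cap L^q$, uniformly in $t$. These functions have compact support in $t>0$. Therefore
$$\pa w\in C([0,\infty);L^2\cap L^q),\qquad w(0)=\pa_tw(0)=0,\qquad \lim_{t\to\infty}\|\pa w(t)\|_{L^2}=0,$$
and $\sup_t\|\pa w(t)\|_{L^2}\les\ep^{1+\delta/q}$.

On the whole of $(0,\infty)\times\R^n$, the functions $u_k=\bar u+w_k$ satisfy
$$\Box u_k=F(\pa u_k)+1_{\CO}R[u_k].$$
As $W\ge1$, the last term tends to zero in $L^\infty_tL^\nu_x$. So $u$ solves \eqref{eq} across the boundary of the cone as well, and it is an energy solution on $[0,\infty)$. Together with \eqref{scat}, the properties of $w$ give scattering, and they give \eqref{close} with $\beta=\min(p-1,\delta/q)$.

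Finally, $|u-\bar u|\le\kappa$, where $\kappa>0$ is arbitrary. The function $\bar u$ is not a solution, because $R[\bar u]>0$. Since it is a uniform limit of solutions of the type just constructed, there are infinitely many of them. This completes the proof of Theorem \ref{main}. \qed

\subsection{The lifespan for $p\le p_c$}
It remains to prove Theorem \ref{life}.

For part (1), take $\vartheta=(t/\tau)^\delta$ with $N\delta<1$. The left side of \eqref{cond} is $\les\ep^{p-1}+\mathcal I(\ep,T)$, so Lemma \ref{approx} applies if $\ep_0$ and $c$ are small. Here $T$ is finite. Take $\CO=\CK_T$ and $W=T-t$. By \eqref{ubar}, $We[\bar u]$ is bounded, and it tends to zero uniformly as $t\to0$ and as $t\to T$. Thus \eqref{tight} holds.

Theorem \ref{hp} gives functions $w_k$ such that $\pa w_k$ converges in $C([0,T'];L^q)$ for every $T'<T$. Their supports are bounded and $q\ge2$, so $\pa w_k$ converges in $C([0,T'];L^2)$ too. We conclude as in the previous subsection.

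For part (2), we use the test function of Yordanov--Zhang \cite{YZ},
$$\varphi(t,x)=e^{-t}\int_{\mathbb S^{d}}e^{x\cdot\varsigma}\,d\varsigma .$$
It satisfies $\Delta\varphi=\varphi=-\pa_t\varphi$ and $\int_{|x|\le\tau}\varphi\,dx\les\tau^{d/2}$. Let $u$ be an energy solution on $[0,T)$ with data $(0,\ep g_0)$, and put $I=\int u\varphi\,dx$ and $J=\int\pa_tu\,\varphi\,dx$. These functions are $C^1$, and
$$(J+I)'=(J-I)'+2(J-I)=\int F(\pa u)\varphi\,dx\ge0 .$$
Since $I(0)=0$ and $J(0)\approx\ep$, we have $J\ge I$ for all $t$. Hence $Z=J+I$ satisfies $0<Z\le2J$ and $Z(0)\approx\ep$. By H\"older's inequality and the support condition,
$$Z'\ge a\int|\pa_tu|^p\varphi\,dx\gtrsim\tau^{-d(p-1)/2}Z^p .$$
Integration gives $\int_0^T\tau^{-d(p-1)/2}dt\les Z(0)^{1-p}$, that is, $\mathcal I(\ep,T)\le C$. This completes the proof of Theorem \ref{life}. \qed

\end{document}
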